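\documentclass[12pt]{amsart}
\usepackage{amssymb}
\makeatletter
\renewcommand{\thesubsection}{\thesection(\@roman\c@subsection)}
\makeatother
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Spinc}{\operatorname{Spin}^c}
\newcommand{\BF}{\operatorname{BF}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}
\title[Bauer-Furuta invariants of involutions]{Vanishing and localization of Bauer-Furuta invariants under involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
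Nakamura proved a vanishing theorem for the Bauer-Furuta invariant of a $4$-manifold with an involution, in the case of a one-dimensional moduli space. We extend it to moduli spaces of every dimension. In dimensions one and two we also obtain vanishing theorems with no hypothesis on the invariant solutions, and exact formulas in terms of the Seiberg-Witten invariants which count those solutions. As an application, we determine the possible values of $b_+$ of the quotient, and the possible sizes of a finite fixed point set, for smooth involutions on homotopy $K3\#K3$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A finite symmetry of a $4$-manifold restricts its Seiberg-Witten invariants. The mod $p$ vanishing theorems of Fang \cite{Fang} and Nakamura \cite{Np} are results of this kind. Baraglia \cite{Ba} has since refined them to localization formulas in equivariant cohomology and complex $K$-theory.

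The stable cohomotopy invariant of Bauer and Furuta \cite{BF} carries torsion information which the Seiberg-Witten invariant does not see. Its equivariant version was studied by Szymik \cite{Sz}. Nakamura \cite{N} showed that an involution can force this torsion to vanish when the moduli space has dimension one, and pointed out that his method meets difficulties in higher dimensions \cite[\S4(iv)]{N}. In this paper we remove the restriction on the dimension. In dimension one, we also replace his theorem by an exact calculation.

We first fix notation. Let $G=\Z_2=\langle g\rangle$ act smoothly on a closed connected oriented $4$-manifold $X$, preserving the orientation, and let the action be lifted to a $\Spinc$-structure $c$. Write the equivariant index of the Dirac operator as $\ind_G D=k_+\C_++k_-\C_-$, where $g$ acts on $\C_\pm$ by $\pm1$. Let $b_+^G$ be the dimension of the invariant part of $H^+=H^+(X;\R)$. As in \cite{N}, we assume
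\begin{equation}\label{eq:standing}
b_1=0,\qquad b_+\geq2,\qquad b_+^G\geq1 .
\end{equation}
Put
\begin{gather*}
k=k_++k_-,\qquad m=b_+-b_+^G,\\
d=2k-1-b_+,\qquad d_\pm=2k_\pm-1-b_+^G .
\end{gather*}
Thus $d$ is the virtual dimension of the moduli space, and $d_\pm$ is that of the moduli space of solutions fixed by $\pm g$. The latter spaces have their own Bauer-Furuta invariants $\BF_\pm$ and integer Seiberg-Witten invariants $\SW_\pm$, recalled in \S\ref{sec:bf}. These vanish when $d_\pm<0$.

In this notation, \cite[Theorem 1.1]{N} says that the Bauer-Furuta invariant $\BF(c)$ is zero if $d=1$, $m$ is odd and $d_\pm<0$. Our first main theorem is the following.

\begin{Theorem}\label{thm:main}
Let $d\geq0$ be arbitrary and put $r=\lfloor d/2\rfloor$. Suppose that
\begin{enumerate}
\item $m\equiv1 \pmod{2^r}$,
\item $m\equiv1+2k_-\pmod{2^{r+1}}$,
\item $\BF_+=\BF_-=0$, which holds for example if $2k_\pm<1+b_+^G$.
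\end{enumerate}
Then $\BF(c)=0$.
\end{Theorem}

\begin{Remark}
For $d=1$, conditions (1) and (2) only say that $m$ is odd, so Nakamura's theorem is a special case. For $d=2,3$ they say that $m-2k_-\equiv1\pmod4$. Oddness of $m$ is not sufficient for $d=3$; see \S\ref{subsec:ex}.
\end{Remark}

The second main theorem dispenses with condition (3). If $k$ is even, the moduli space is spin (compare \cite{Sa}) and has an $\alpha$-invariant $\alpha(c)\in KO_d$. For $d=1$ we have $\BF(c)=\alpha(c)\in\Z/2$. For $d=2$, $\BF(c)$ is determined by $\alpha(c)\in\Z/2$ together with the Seiberg-Witten invariant $\SW(c)$. Put
$$
q=2k_--m,\qquad S=a_+\SW_++(-1)^{k/2}a_-\SW_-,
$$
where $a_\pm$ is the coefficient of $y^{d_\pm/2}$ in the power series
$$
\left(\frac{y}{\sinh y}\right)^{k_\pm}(\cosh y)^{-k_\mp}.
$$

\begin{Theorem}\label{thm:formula}
Suppose that $k$ is even and that $d\equiv j\pmod 8$ with $j\in\{1,2\}$.
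\begin{enumerate}
\item If $q\equiv3\pmod4$, or if $j=1$ and $q\equiv2\pmod4$, then $\alpha(c)=0$.
\item If $q\equiv j\pmod4$, then $2^{-(d+j)/2}S$ is an integer, and its reduction mod $2$ is $\alpha(c)$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor:low}
With no assumption on $d_\pm$ or $\BF_\pm$, the following hold.
\begin{enumerate}
\item If $d=1$ and $q\equiv2,3\pmod4$, then $\BF(c)=0$.
\item If $d=1$, $k$ is even and $q\equiv1\pmod4$, then $\BF(c)=S/2 \bmod 2$.
\item If $d=2$ and $q\equiv3\pmod4$, then $\BF(c)=0$.
\end{enumerate}
\end{Corollary}

\begin{Remark}
For $d=1$ this settles all cases. If $k$ is odd, the invariant lies in the zero group. In the remaining case, where $k$ is even and $q\equiv0\pmod4$, there is an example with $d_\pm<0$ and $\BF(c)\neq0$ (\S\ref{subsec:ex}). So no such vanishing theorem or formula holds there.
\end{Remark}

Instead of the Bredon cohomology of \cite{N}, we use bordism and $K$-theory. For Theorem~\ref{thm:main}, we represent $\BF(c)$ by a manifold with a free involution. Such a manifold bounds an interval bundle, as in Conner and Floyd \cite{CF}, and the point is to extend the twisted framing over this bundle.

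For Theorem~\ref{thm:formula}, we lift $\alpha(c)$ to $RO(G)$-graded $KO$-theory, where it is detected by a character. The model is the classical relation between Hopf maps and fixed point degrees of maps between spheres with involution \cite{L}. The character is computed by localization \cite{AS}. That step is an instance of the $K$-theoretic formula of \cite{Ba}; what is new is its link with the torsion invariant $\BF(c)$.

Corollary~\ref{cor:low}(1) says that $\BF(c)\ne0$ forces $w_2(\ind_GD-H^+)=0$. It is thus an analogue of the constraint of Baraglia and Konno \cite{BK} on families with odd Seiberg-Witten invariant. See \cite{KM,T} for related results on families of $K3$ surfaces and of $K3\#K3$.

Our main application is as follows.

\begin{Theorem}\label{thm:K3K3}
Let $X$ be a smooth manifold homeomorphic to $K3\#K3$. Every smooth involution on $X$ has $b_+^G\in\{2,3,6\}$. If its fixed point set is finite, then it consists of $2$ or $14$ points. All these values occur on $K3\#K3$.

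In contrast, $K3\#K3$ has locally linear involutions with exactly $6$ and exactly $10$ fixed points. None of these is smooth for any smooth structure.
\end{Theorem}

\begin{Remark}
The case of $10$ fixed points is the one studied in \cite[\S5(i)]{N}. It can already be excluded by the argument there, if one uses that $k_\pm$ are even. The case of $6$ fixed points has $m=2$ and lies outside the theorem of \cite{N}. For involutions of odd type, Theorem~\ref{thm:K3K3} overlaps with Kato's lower bound on $m$ \cite{Kato}; see also \cite{KMT}.
\end{Remark}

Section~\ref{sec:bf} describes the invariants as bordism classes. Section~\ref{sec:K} contains two lemmas in $K$-theory. The main theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:app} gives the applications and examples.

\section{Bauer-Furuta invariants}\label{sec:bf}

In this section we put the invariants into the form needed later. We write $\sigma$ for the real sign representation of $G$. An integer in a virtual bundle denotes a trivial bundle. In a stable isomorphism, terms with negative multiplicity are understood to be moved to the other side.

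\subsection{Equivariant Bauer-Furuta invariants}

Finite dimensional approximation of the monopole map gives a pointed $G\times S^1$-map
\begin{equation}\label{eq:f}
f\colon S^{V\oplus U}\longrightarrow S^{V'\oplus U\oplus H^+};
\end{equation}
see \cite{BF}, \cite{Sz} and \cite[\S2.1]{Ba}. Here $V$ and $V'$ are complex representations of $G$ with $V-V'=\ind_GD$, and $S^1$ acts on them by scalars. The circle acts trivially on the real representations $U$ and $H^+$, and $f|_{S^U}$ is the inclusion. The stable $S^1$-homotopy class of $f$ is $\BF(c)$.

Fix a nonzero $\phi\in(H^+)^G$ and an orientation of $(H^+)^G$. When $b_+^G=1$, the invariants $\BF_\pm$ and $\SW_\pm$ may depend on the sign of $\phi$. Our results hold for either choice.

Let $P$ be the projective space of $V$, with its $G$-line bundle $L=\mathcal O(1)$. Put
\begin{align*}
Y&=((V\setminus0)\times U)/S^1=P\times\R_{>0}\times U,\\
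E&=(V'\otimes L)\oplus U\oplus H^+ .
\end{align*}
The map $f-\phi$ descends to an equivariant section $s$ of the fibrewise compactification of $E$ over $Y$. Since $\phi\notin f(S^U)$, there is $\epsilon>0$ such that $|s|\geq\epsilon$ outside a compact set.

Embed $P$ in a representation $R_0$ with normal bundle $\nu$. Then $Y$ embeds in $R=R_0\oplus\R\oplus U$ with normal bundle $\nu$. Let $F=\nu\oplus E$, regarded as a bundle over $P$. Collapse onto a tubular neighbourhood of $Y$, apply $s$, and send vectors of $E$ of length at least $\epsilon$ to the base point. This defines a $G$-map
$$
\beta\colon S^R\longrightarrow\Th(F).
$$
The Euler sequence $TP\oplus\C\cong V\otimes L$ gives an identification of virtual $G$-bundles
\begin{equation}\label{eq:tau}
\tau:=R-F=k_+L+k_-(L\otimes\C_-)-m\sigma-(b_+^G+1).
\end{equation}
This has real rank $d$. Stably, $\beta$ is an element of $\pi_0^G(P^{-\tau})$.

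\subsection{Bauer-Furuta invariants as bordism classes}

Let $\Omega_i(k)$ be the bordism group of triples $(M,L,\theta)$, where $M$ is a closed $i$-manifold, $L$ is a complex line bundle on $M$, and $\theta$ is a stable real isomorphism $TM\cong kL$ up to trivial summands. By the Pontryagin-Thom theorem, $\Omega_i(k)=\pi_i(T_k)$, where $T_k$ is the Thom spectrum of $k(\C-L)$ over $\CP^\infty$.

\begin{Lemma}\label{lem:bordism}
The group containing $\BF(c)$ is isomorphic to $\Omega_d(k)$. Under this isomorphism $\BF(c)$ is represented by the transverse preimage $M$ of $P\subset\Th(F)$ under any map homotopic to a suspension of $\beta$, with the structure given by \eqref{eq:tau}.
\end{Lemma}

\begin{proof}
This is \cite[Proposition 3.4]{BF} in the language of bordism. Since $b_+\geq2$, the $S^1$-equivariant stable homotopy groups of $S^{V'\oplus H^+}$ vanish in degrees $0$ and $1$. The cofibration $S(V)_+\to S^0\to S^V$ therefore identifies the group in question with $\{\Sigma S(V)_+,S^{V'\oplus H^+}\}^{S^1}$, and identifies $f$ with the class defined by $s$. Dividing by the free circle action and applying Atiyah duality \cite{A1}, we obtain $\pi_0(P^{-\tau})$ and the class of $\beta$. Finally, $P\to\CP^\infty$ is $(2\dim_\C V-1)$-connected and $d\leq2\dim_\C V-2$, so $\pi_0(P^{-\tau})=\Omega_d(k)$.
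\end{proof}

The fixed set of $P$ is $P_+\sqcup P_-$, where $P_\pm$ is the projective space of the $\pm1$-eigenspace $V_\pm$ of $V$. Over $P_\pm$, the element $g$ acts on $L$ by $\pm1$, and the fixed part of $\tau$ is $k_\pm L-(b_+^G+1)$. The same connectivity argument shows that the two components of
$$
\beta^G\colon S^{R^G}\longrightarrow\Th(F^G|_{P_+})\vee\Th(F^G|_{P_-})
$$
are stably classes
$$
\BF_\pm=[M_\pm]\in\Omega_{d_\pm}(k_\pm).
$$
We orient $M_+$ and $M_-$ using the complex orientation of $L$ and one and the same orientation of $(H^+)^G\oplus\R$. Then
$$
\SW_\pm=\langle c_1(L)^{d_\pm/2},[M_\pm]\rangle ,
$$
which is defined to be zero if $d_\pm$ is odd or negative. These are the reduced Seiberg-Witten invariants of \cite{Ba}. Likewise $\SW(c)=\langle c_1(L)^{d/2},[M]\rangle$.

If $k$ is even, the square root $L^{k/2}$ of $\det(kL)$ gives $M$ a spin structure. This defines a homomorphism $\alpha\colon\Omega_d(k)\to KO_d$, and we set $\alpha(c)=\alpha(\BF(c))$.

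\begin{Lemma}\label{lem:low}
If $k$ is odd, then $\Omega_1(k)=0$ and $\SW$ is injective on $\Omega_2(k)$. If $k$ is even, then $\alpha\colon\Omega_1(k)\to\Z/2$ is an isomorphism and $(\SW,\alpha)$ is injective on $\Omega_2(k)$.
\end{Lemma}

\begin{proof}
The $3$-skeleton of $T_k$ is $S^0\cup_{k\eta}e^2$, and $\SW$ is the Hurewicz map. Hence $\Omega_1(k)$ is generated by $\eta$ on the bottom cell, and the kernel of $\SW$ on $\Omega_2(k)$ is generated by $\eta^2$ on the bottom cell. Both classes vanish for odd $k$. For even $k$ they map to the generators of $KO_1$ and $KO_2$.
\end{proof}

\section{$K$-theoretic preliminaries}\label{sec:K}

\subsection{Line bundles trivialized on a boundary}

The following lemma is the source of the congruences in Theorem~\ref{thm:main}.

\begin{Lemma}\label{lem:u}
Let $W$ be a compact orientable manifold of dimension at most $2r+2$. Let $\lambda$ be a real line bundle on $W$ trivialized over $\partial W$, and let $L$ be a complex line bundle on $W$. Put $u=[\lambda\otimes\C]-1\in K(W,\partial W)$. Then $2^ru=0$. If $r\geq1$, then also $2^{r-1}(L-1)u=0$.
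\end{Lemma}

\begin{proof}
The bundle $\lambda$ descends to $W/\partial W$ and has trivial square. Thus $(1+u)^2=1$, and
$$
u^{i+1}=(-2)^iu\qquad(i\geq0).
$$
Let $K_p$ denote the subgroup of classes which vanish on the $(p-1)$-skeleton. This filtration is multiplicative \cite{AH}, and $u$ and $L-1$ have filtration at least $2$. In particular $u$ is nilpotent, hence torsion. It follows that
$$
2^ru=\pm u^{r+1}\quad\text{and}\quad 2^{r-1}(L-1)u=\pm(L-1)u^r
$$
are torsion elements of $K_{2r+2}(W,\partial W)$.

This group is zero if $\dim W<2r+2$. Otherwise it is a quotient of $H^{2r+2}(W,\partial W;\Z)$, which is free abelian because $W$ is orientable. The composite of the quotient map with the Chern character is the inclusion into rational cohomology. So the quotient map is injective, and $K_{2r+2}(W,\partial W)$ is torsion free.
\end{proof}

\subsection{Coefficients of equivariant $KO$-theory}

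Real equivariant $K$-theory is a multiplicative $RO(G)$-graded theory, with Thom isomorphisms for $G$-bundles carrying an equivariant spin structure \cite{A2}. For integers $a,b$ put
$$
A(a,b)=\widetilde{KO}{}^0_G(S^{a+b\sigma}).
$$
Then $A(a,0)=KO_a\otimes RO(G)$, and we identify this with $RO(G)=\Z[\sigma]/(\sigma^2-1)$ when $8\mid a$. Let $\rho\colon A(a,b)\to KO_{a+b}$ forget the action, and let $e\in A(0,-1)$ be the class of the inclusion $S^0\to S^\sigma$. The cofibration $G_+\to S^0\to S^\sigma$ gives an exact sequence
\begin{equation}\label{eq:les}
A(a+1,b)\xrightarrow{\rho}KO_{a+b+1}\xrightarrow{\partial}A(a,b+1)\xrightarrow{e}A(a,b)\xrightarrow{\rho}KO_{a+b}.
\end{equation}
Here $\partial$ is induced by the collapse $S^\sigma\to\Sigma G_+$, so it is the transfer.

\begin{Lemma}\label{lem:KO}
\begin{enumerate}
\item The map $\rho$ vanishes on $A(a,-1)$ for every $a$.
\item If $a\equiv-1\pmod8$, then $A(a,2)=0$.
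\item Let $8\mid a$, $b\in\{1,2\}$ and $w\in A(a,b)$. There is an integer $N$ such that $e^bw=2^{b-1}N(1-\sigma)$ and $\rho(w)=N\eta^b$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $b=-1$, the transfer $KO_a\to A(a,0)$ is multiplication by $1+\sigma$. This is injective, which proves (1).

For $b=0$, the map $\rho$ is onto in every degree. Hence $e$ maps $A(a,1)$ isomorphically onto $(1-\sigma)KO_a$. So $A(*,1)$ is a free $KO_*$-module on the class $z\in A(0,1)$ with $ez=1-\sigma$. This class is represented by the tautological line bundle on $\mathbb{RP}(\R\oplus\sigma)=S^\sigma$, minus its fibre $\sigma$ at the base point. The underlying bundle is the M\"obius bundle, so $\rho(z)=\eta$. This proves (3) for $b=1$.

Now take $b=1$ in \eqref{eq:les}. For $a\equiv-1,0\pmod8$ the first map is $\eta\colon KO_{a+1}\to KO_{a+2}$, which is onto. Therefore $e$ maps $A(a,2)$ isomorphically onto
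$$
\ker(\eta\colon KO_a\to KO_{a+1})\cdot z .
$$
This group is zero for $a\equiv-1$, proving (2), and is $2\Z z$ for $a=0$. Since $e^2z^2=(1-\sigma)^2=2(1-\sigma)$, we have $ez^2=2z$. Thus $z^2$ generates $A(0,2)$, and $\rho(z^2)=\eta^2$. Bott periodicity gives (3) for $b=2$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:formula}}\label{sec:proof}

The first two subsections prove Theorem~\ref{thm:main}, and the next two prove Theorem~\ref{thm:formula}.

\subsection{A free representative}

\begin{Proposition}\label{prop:free}
If $\BF_+=\BF_-=0$, then $\BF(c)$ is represented by a closed free $G$-manifold $M$ with a $G$-map to $P$ and an equivariant stable isomorphism $TM\cong\tau$.
\end{Proposition}

\begin{proof}
After suspension by a trivial representation, $\beta^G$ is null-homotopic. By equivariant homotopy extension we may assume that $\beta$ maps $S^{R^G}$ to the base point. Then $\beta^{-1}(P)$ is a compact subset of $R\setminus R^G$, where $G$ acts freely. On a free $G$-manifold equivariant transversality reduces to ordinary transversality on the quotient, so we may make $\beta$ equivariantly transverse to $P$. The preimage $M$ has an equivariant isomorphism $TM\oplus F\cong R$. Now apply Lemma~\ref{lem:bordism}.
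\end{proof}

\subsection{Construction of the null-bordism}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(M,L,\theta)$ be the representative given by Proposition~\ref{prop:free}. By condition (2), $m=2n+1$ for an integer $n\geq0$. Put $\bar M=M/G$, $\lambda=M\times_G\sigma$ and $\lambda_\C=\lambda\otimes\C$. The bundle $L$ and the stable isomorphism descend to $\bar M$. By \eqref{eq:tau} they give, up to trivial summands,
$$
T\bar M\oplus(2n+1)\lambda\cong k_+L\oplus k_-(L\otimes\lambda_\C).
$$

Let $W$ be the unit disk bundle of $\lambda$, and pull back $\lambda$ and $L$ to $W$. Then $\partial W=M$, $\dim W=d+1\leq2r+2$ and $TW=T\bar M\oplus\lambda$. Hence
\begin{equation}\label{eq:TW}
TW\oplus n\lambda_\C\cong k_+L\oplus k_-(L\otimes\lambda_\C)
\end{equation}
up to trivial summands. In particular $W$ is orientable.

Over $\partial W$, the bundle $\lambda$ has a tautological unit section, which is the outward normal. Trivializing $\lambda$ by this section is the same as forgetting the action on $\sigma$. So, under this trivialization, \eqref{eq:TW} restricts on $\partial W$ to the stabilization of $\theta$.

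The same trivialization gives an isomorphism
\begin{equation}\label{eq:bdry}
k_-(L\otimes\lambda_\C)\oplus n\C\cong k_-L\oplus n\lambda_\C\qquad\text{over }\partial W.
\end{equation}
It extends stably over $W$ if and only if its difference class $\xi\in K(W,\partial W)$ is zero. In the notation of Lemma~\ref{lem:u},
$$
\xi=(k_-L-n)u=(k_--n)u+k_-(L-1)u .
$$
If $r=0$, then $u=0$ by Lemma~\ref{lem:u}. If $r\geq1$, condition (2) says that $2^r\mid k_--n$, and condition (1) says that $2^{r-1}\mid n$. Hence $2^{r-1}\mid k_-$, and both terms vanish by Lemma~\ref{lem:u}.

Thus \eqref{eq:bdry} extends stably over $W$. Combining an extension with \eqref{eq:TW}, we obtain a stable isomorphism $TW\cong kL$ which restricts to $\theta$. Therefore $(M,L,\theta)$ bounds, and $\BF(c)=0$.
\end{proof}

\subsection{An equivariant $\alpha$-invariant}

From now on $k$ is even. Choose $b\in\{-1,0,1,2\}$ with $b\equiv q\pmod4$, and put $h=(m+b)/2$. Since $m+b\equiv2k_-\pmod4$, the number $h$ is an integer and $h\equiv k_-\pmod2$. Define
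$$
\zeta=k_+L+k_-(L\otimes\C_-)-h\C_-\in K_G(P).
$$
By \eqref{eq:tau},
\begin{equation}\label{eq:zeta}
\tau-b\sigma=\zeta-(b_+^G+1).
\end{equation}
As a $G$-line bundle, $\det\zeta=L^k\otimes\C_-^{\otimes(k_--h)}=L^k$. Its equivariant square root $L^{k/2}$ gives an equivariant spin structure on $\tau-b\sigma$, which has rank $d-b$. Hence $P^{-\tau}$ has a $KO_G$-Thom class in degree $-(d-b)-b\sigma$. Pulling this back by $\beta$, we obtain
$$
\alpha_G\in A(d-b,b),\qquad\rho(\alpha_G)=\alpha(c).
$$

If $q\equiv3\pmod4$, then $b=-1$ and $\alpha(c)=0$ by Lemma~\ref{lem:KO}(1). If $q\equiv2\pmod4$ and $d\equiv1\pmod8$, then $b=2$ and $\alpha_G=0$ by Lemma~\ref{lem:KO}(2). This proves Theorem~\ref{thm:formula}(1).

\subsection{Completion of the proof}

Suppose that $b=j\in\{1,2\}$ and $d\equiv j\pmod8$. By Lemma~\ref{lem:KO}(3), there is an integer $N$ such that $\alpha(c)=N\bmod2$ and the character of $e^j\alpha_G\in RO(G)$ at $g$ is $2^jN$. It remains to compute this character.

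Let $F'=F\oplus j\sigma$, and let $\beta'\colon S^R\to\Th(F')$ be $\beta$ followed by the inclusion. Then $e^j\alpha_G$ is the pull-back by $\beta'$ of the spin Thom class. Comparing ranks in \eqref{eq:zeta} shows that $b_+^G+1$ is even. After a suspension we may therefore assume that $R$ is a complex representation with trivial determinant, and that $F'$ is a complex $G$-bundle with
$$
F'=R-\zeta+\tfrac12(b_+^G+1)\C_+\quad\text{in }K_G(P).
$$

For a complex bundle $B$, let $t_B$ be the complex Thom class whose restriction to the zero section is $\sum(-1)^i\Lambda^iB^*$. Up to a sign convention, the complexified spin Thom class of $F'$ is $t_{F'}(\det F')^{1/2}=t_{F'}L^{-k/2}$. Define $\chi\in R(G)$ by
\begin{equation}\label{eq:chi}
\beta'^*(t_{F'}L^{-k/2})=\chi\, t_R .
\end{equation}
Then $|\chi(g)|=2^j|N|$.

Restrict \eqref{eq:chi} to the fixed sets, evaluate at $g$, and apply the Chern character. In a Thom class, a Chern root $v$ of the fixed part contributes $(1-\exp(-v))/v$ times the cohomological Thom class. A Chern root $v$ of the moving part contributes $1+\exp(-v)$. The contributions of $R$ on the two sides cancel.

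Over $P_\pm$, the fixed part of $\zeta$ is $k_\pm L$, its moving part is $k_\mp L-h\C$, and $g$ acts on $L^{-k/2}$ by $(\pm1)^{k/2}$. Writing $x=c_1(L)$, we find
\begin{align*}
\chi(g)&=\sum_\pm(\pm1)^{k/2}\int_{M_\pm}\exp(-kx/2)\left(\frac{x}{1-\exp(-x)}\right)^{k_\pm}\frac{2^h}{(1+\exp(-x))^{k_\mp}}\\
&=\sum_\pm(\pm1)^{k/2}\,2^{h-k_\mp}\int_{M_\pm}\left(\frac{x/2}{\sinh(x/2)}\right)^{k_\pm}\bigl(\cosh(x/2)\bigr)^{-k_\mp}\\
&=\sum_\pm(\pm1)^{k/2}\,2^{h-k_\mp-d_\pm/2}\,a_\pm\SW_\pm .
\end{align*}
The orientations of $M_+$ and $M_-$ here agree with those of \S\ref{sec:bf} up to a common sign, because a single complex structure on the trivial summand $\R^{b_+^G+1}$ is used for both.

Since $d=d_\pm+2k_\mp-m$ and $2h=m+j$, both exponents of $2$ equal $(j-d)/2$. Hence $\chi(g)=2^{(j-d)/2}S$, and
$$
N=\pm2^{-(d+j)/2}S .
$$
This completes the proof of Theorem~\ref{thm:formula}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:low}]
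Parts (1) and (2) follow from Theorem~\ref{thm:formula} and Lemma~\ref{lem:low}. In part (3), $m$ is odd. So $g$ reverses the orientation of $\tau$ and preserves $c_1(L)$, which gives $\SW(c)=-\SW(c)=0$. If $k$ is even, we also have $\alpha(c)=0$ by Theorem~\ref{thm:formula}(1). For either parity of $k$, Lemma~\ref{lem:low} gives $\BF(c)=0$.
\end{proof}

\subsection{Remarks}

\begin{Remark}
The proof of Theorem~\ref{thm:main} applies to every element of $\pi_0^G(P^{-\tau})$, in particular to a difference of two elements. So, under conditions (1) and (2) alone, $\BF(c)$ is determined by $\BF_+$, $\BF_-$ and the numbers $k_\pm$, $m$, $b_+^G$. We do not claim that the moduli $2^r$ and $2^{r+1}$ are optimal in every dimension.
\end{Remark}

\begin{Remark}\label{rem:odd}
Replacing the lift of $g$ by its negative exchanges $k_+$ and $k_-$, so either number may be used in Theorem~\ref{thm:main}. If an involution has a lift to $c$ with square $-1$, then multiplying it by $\sqrt{-1}$ gives a lift of order two. Our theorems therefore also cover the actions of odd type in \cite[\S4(iv)]{N}.
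\end{Remark}

\section{Applications}\label{sec:app}

Let $X$ be a closed simply connected smooth spin $4$-manifold of negative signature, and let $c_0$ be the $\Spinc$-structure of its spin structure. Every smooth involution preserves the orientation and lifts to the spin structure. The lift has order $2$ (even type) or $4$ (odd type), and it commutes with the quaternionic structure of the spinor bundles.

For even type, it follows that $k_+$ and $k_-$ are even. For odd type, the quaternionic structure exchanges the $\pm\sqrt{-1}$-eigenspaces, so the lift of Remark~\ref{rem:odd} has $k_+=k_-=k/2$.

If the fixed set is finite and nonempty, the type is even and
\begin{equation}\label{eq:spin}
k_+-k_-=\frac14\sum_{p\in X^G}\varepsilon(p),\qquad\varepsilon(p)=\pm1,
\end{equation}
by \cite{AB}. For any finite fixed set, the $G$-signature theorem says that $g$ has the same trace on $H^+$ and $H^-$. The Lefschetz formula then gives
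\begin{equation}\label{eq:count}
\#X^G=2+2(2b_+^G-b_+).
\end{equation}

We use two non-vanishing results. Furuta, Kametani and Minami \cite{FKM} proved that $\BF(c_0)\neq0$ for every closed spin manifold with the rational cohomology ring of $K3\#K3$. Bauer \cite{B} proved that $\BF(c_0)\ne0$ for connected sums of two, three or four $K3$ surfaces.

\subsection{Involutions on homotopy $K3\#K3$}

\begin{proof}[Proof of Theorem~\ref{thm:K3K3}]
Here $k=4$, $b_+=6$ and $d=1$. We first check that $b_+^G\geq1$. Otherwise, taking fixed points of $\pm g$ in \eqref{eq:f} gives $S^1$-maps $S^{V_\pm\oplus U^G}\to S^{V'_\pm\oplus U^G}$ which are the identity on $S^{U^G}$. Pulling back the equivariant Thom class shows that the Euler class of $V_\pm$ divides that of $V'_\pm$ in $H^*(BS^1)$. Hence $k_\pm\leq0$, contradicting $k=4$. So \eqref{eq:standing} holds and $m\leq5$.

For both types of involution $k_-$ is even, so $q\equiv-m\pmod4$. Since $\BF(c_0)\neq0$, Corollary~\ref{cor:low}(1) gives $m\equiv0$ or $3\pmod4$. Therefore $m\in\{0,3,4\}$, that is, $b_+^G\in\{6,3,2\}$. A finite fixed set has $4b_+^G-10$ points by \eqref{eq:count}, hence $14$ or $2$ points.

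The three values of $b_+^G$ are realized on $K3\#K3$ as follows.
\begin{itemize}
\item Let $X_1$ be the equivariant connected sum, at fixed points, of two $K3$ surfaces with Nikulin involutions. It has $b_+^G=6$ and $14$ fixed points.
\item Start from the linear involution of $S^4$ with two fixed points, and attach two copies of $K3$ at a free orbit. The result $X_2$ has $b_+^G=3$ and $2$ fixed points.
\item The double cover of $\CP^2$ branched along a smooth sextic is a $K3$ surface with $b_+^G=1$. The connected sum of two copies at fixed points has $b_+^G=2$.
\end{itemize}

For the locally linear actions we use the theorem of Edmonds and Ewing \cite{EE}, in the form recalled in \cite[\S5(iii)]{N}. Let $\Psi$ be an invariant even unimodular form on the sum of a trivial $\Z[G]$-module of rank $l$ and a free module. Suppose that $\Psi(v,gv)$ is always even and that the $g$-signature is zero. Then $\Psi$ is realized by a locally linear involution with $l+2$ fixed points on a closed simply connected $4$-manifold.

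For $i=1,2$ take
$$
\Psi=2iH\oplus Q\oplus Q,\qquad Q=(3-i)H\oplus2(-E_8),
$$
where $H$ is the hyperbolic plane, and $g$ fixes $2iH$ and exchanges the two copies of $Q$. The hypotheses hold, and the manifold is homeomorphic to $K3\#K3$ by Freedman's theorem. The involution has $4i+2$ fixed points, that is, $6$ or $10$. By the first part of the theorem, no involution with $6$ or $10$ fixed points is smooth.
\end{proof}

\subsection{Sums of three and four $K3$ surfaces}

These give constraints coming from moduli spaces of dimension two and three.

\begin{Proposition}
No smooth involution on the connected sum of three $K3$ surfaces has exactly $16$ fixed points. A smooth involution on the connected sum of four $K3$ surfaces with exactly $22$ fixed points must satisfy $\sum\varepsilon(p)=\pm16$.
\end{Proposition}

\begin{proof}
In both cases \eqref{eq:count} gives $m=1$. Since $k_-$ is even, $q\equiv3\pmod4$. For three summands $d=2$, and Corollary~\ref{cor:low}(3) contradicts $\BF(c_0)\neq0$.

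For four summands $d=3$, $k=8$ and $b_+^G=11$. Here $4\mid k_+-k_-$, so $\sum\varepsilon(p)\in\{0,\pm16\}$ by \eqref{eq:spin}. If the sum is zero, then $k_\pm=4$ and $d_\pm=-4$. Theorem~\ref{thm:main} then gives $\BF(c_0)=0$, a contradiction.
\end{proof}

\subsection{Sharpness of the hypotheses}\label{subsec:ex}

Let $X_1$ and $X_2$ be as above. Let $X_3$ be obtained from $X_1$ by attaching two more copies of $K3$ at a free orbit. In all three cases $4\mid k_+-k_-$ and there are fewer than $16$ fixed points, so $k_+=k_-$ by \eqref{eq:spin}. All three have $\BF(c_0)\neq0$, and their data are as follows.
$$
\begin{array}{c|cccccc}
&d&k_\pm&b_+^G&m&q&d_\pm\\\hline
X_1&1&2&6&0&4&-3\\
X_2&1&2&3&3&1&0\\
X_3&3&4&9&3&5&-2
\end{array}
$$
The example $X_1$ shows that Corollary~\ref{cor:low} cannot be extended to $q\equiv0\pmod4$, even when $d_\pm<0$. The example $X_2$ shows that condition (3) of Theorem~\ref{thm:main} cannot be dropped, and that the formula of Corollary~\ref{cor:low}(2) takes nonzero values. Finally, $X_3$ satisfies every hypothesis of \cite[Theorem 1.1]{N} except $d=1$. So condition (2) of Theorem~\ref{thm:main} cannot be weakened to the oddness of $m$.

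\end{document}
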